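\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\E}{\mathbb{E}}

\title{Shortest words in the Brauer monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe all shortest words in the standard generators of the Brauer monoid, and show that any word can be brought to a shortest one by defining relations which never increase its length. We also show that each element has a shortest word with the least possible number of crossings. This proves two conjectures of Marchei, Merelli and Francis. As applications we find shortest words in optimal quadratic time and compute the mean length of an element.
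\end{abstract}

\section{Introduction}\label{sec:intro}

Words in the Coxeter generators $s_i$ of the symmetric group $\Sym_n$ are well understood. The length of a permutation is its number of inversions, and a shortest word for it can be found by sorting. By a theorem of Tits \cite{Ti}, any other word can be shortened without first making it longer. The \emph{Brauer monoid} $\B_n$, which goes back to \cite{Br}, is obtained from $\Sym_n$ by adding idempotent generators $e_i$. These idempotents generate the Temperley--Lieb monoid, for which a direct construction of shortest words is given in \cite{EHS}.

It is natural to ask for the same information about $\B_n$ itself. Rewriting in Brauer monoids was studied, for example, in \cite{CW}, but there one minimizes only the number of letters $s_i$. The problem of minimizing the total length was taken up in \cite{MM}, in connection with RNA secondary structures, and then by Marchei, Merelli and Francis in \cite{MMF}. The latter paper conjectures the following two statements, which appear there as Assumptions~1 and~2.
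\begin{enumerate}[(A1)]
\item Every word can be transformed into a shortest word for the same element by the \emph{delete}, \emph{braid} and \emph{swap} rules (listed in Section~\ref{sec:prelim}), none of which increases the length.
\item An element with $k$ crossings has a shortest word with exactly $k$ letters $s_i$, and it has no word with fewer such letters.
\end{enumerate}
Granting these, \cite{MMF} obtains two ways to compute the length and an algorithm which finds a shortest word in time $O(n^4)$. More recently, Fresacher, Stewart and Tubbenhauer \cite{FST} gave an algorithm which runs in time $O(n^2)$, but whose output need not be shortest.

In this paper we prove both conjectures. Our main result, Theorem~\ref{th:main}, characterizes shortest words by a simple condition on the positions of the letters $e_i$. It implies (A1) and a formula for the length. Its proof is given in Section~\ref{sec:main}, after a lower bound in Section~\ref{sec:bound}. Section~\ref{sec:appl} contains applications. There we prove (A2), construct shortest words in time $O(n^2)$, determine how two shortest words for one element are related, and show that the mean length in $\B_n$ is $(n-1)(3n+4)/15$.

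The idea of comparing a word with the one obtained by replacing each $e_i$ by $s_i$ is taken from \cite{MMF}. The length formula and the permutation $\tau(\pi)$ of Subsection~\ref{sub:perm} are also, in essence, due to that paper, where they depend on the assumptions above. None of our proofs relies on results of \cite{MMF}.

\section{Preliminaries about words in $\B_n$}\label{sec:prelim}

Let $\bn=\{1,\dots,n\}$ and $\bn'=\{1',\dots,n'\}$. We place $\bn$ on the top side of a rectangle and $\bn'$ on its bottom side, with $i$ and $i'$ in \emph{column} $i$. Reading clockwise gives the order
\[
1\prec 2\prec\dots\prec n\prec n'\prec\dots\prec 2'\prec 1'.
\]
An element $\pi\in\B_n$ is a partition of these $2n$ points into two-element \emph{blocks}, drawn as curves in the rectangle. To multiply two elements, one puts the first above the second and erases closed loops.

Two blocks \emph{cross} if their points alternate with respect to $\prec$. Let $\cro(\pi)$ be the number of crossing pairs of blocks of $\pi$. For a block $a\in\pi$, let $\cro(a)$ be the number of blocks which cross $a$. The \emph{width} $\wid(a)$ is the distance between the columns of the two points of $a$.

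The monoid $\B_n$ is generated by the elements
\begin{align*}
s_i&=\bigl\{\{i,(i+1)'\},\{i+1,i'\},\{c,c'\}_{c\ne i,i+1}\bigr\},\\
e_i&=\bigl\{\{i,i+1\},\{i',(i+1)'\},\{c,c'\}_{c\ne i,i+1}\bigr\},
\end{align*}
where $1\le i<n$. We call them \emph{$s$-letters} and \emph{$e$-letters} of \emph{index} $i$. The length of a word $u$ is denoted by $|u|$, and the product of its letters is its \emph{value}. We write $\ell(\pi)$ for the least length of a word with value $\pi$. A word with value $\pi$ and length $\ell(\pi)$ is called \emph{shortest}.

The following standard relations hold in $\B_n$. We group them as in \cite{MMF}. The \emph{delete rules} are
\begin{equation}\label{eq:del2}
s_is_i\to 1,\qquad s_ie_i\to e_i,\qquad e_is_i\to e_i,\qquad e_ie_i\to e_i,
\end{equation}
and, for $|i-j|=1$,
\begin{equation}\label{eq:del3}
\begin{aligned}
e_ie_je_i&\to e_i,&\quad s_ie_je_i&\to s_je_i,&\quad e_ie_js_i&\to e_is_j,\\
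e_is_je_i&\to e_i,&\quad s_is_je_i&\to e_je_i,&\quad e_is_js_i&\to e_ie_j.
\end{aligned}
\end{equation}
The \emph{braid rules} are
\begin{equation}\label{eq:braid}
s_is_js_i\leftrightarrow s_js_is_j,\qquad s_ie_js_i\leftrightarrow s_je_is_j,\qquad |i-j|=1.
\end{equation}
The \emph{swap rules} interchange two neighbouring letters whose indices differ by at least~$2$.

The \emph{picture} of a word $u=g_1\dots g_m$ is a graph with vertices $(t,c)$, where $0\le t\le m$ is the \emph{level} and $c\in\bn$ is the column. Levels $0$ and $m$ are identified with $\bn$ and $\bn'$. A letter $g_t$ of index $i$ contributes a vertical edge from $(t-1,c)$ to $(t,c)$ for each $c\ne i,i+1$, and two further edges, called its \emph{arcs}:
\begin{itemize}
\item if $g_t=s_i$, they join $(t-1,i)$ to $(t,i+1)$ and $(t,i)$ to $(t-1,i+1)$;
\item if $g_t=e_i$, they join $(t-1,i)$ to $(t-1,i+1)$ and $(t,i)$ to $(t,i+1)$.
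\end{itemize}
Thus every arc joins two neighbouring columns. The picture consists of closed loops and of $n$ paths, called \emph{strands}, which correspond to the blocks of the value of $u$. Two strands \emph{meet} at a letter if each contains one of its arcs. They \emph{cross} there if, in addition, it is an $s$-letter.

We will use a standard fact: two curves in a rectangle, with ends on the boundary, cross an odd number of times if and only if their ends alternate. In particular, two strands cross an odd number of times if and only if their blocks cross.

The \emph{shadow} $\bar u$ of $u$ is obtained by replacing each $e_i$ by $s_i$. Its value is a permutation $w=\{\{i,w(i)'\}_{i\in\bn}\}$. The strands of $\bar u$ will be called \emph{wires}, and wire $i$ is the one which joins $i$ to $w(i)'$. Each letter of $u$ \emph{lies on} the two wires which cross at the corresponding letter of $\bar u$. We distinguish between wires, which belong to $\bar u$, and strands, which belong to $u$.

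Recall that $\bar u$ is \emph{reduced}, that is, shortest in $\Sym_n$, if and only if no two wires cross twice. In this case wires $i<j$ cross if and only if $w(i)>w(j)$. At their crossing, read downwards, wire $i$ moves to the right and wire $j$ moves to the left. By a \emph{Coxeter move} we mean a swap rule or the first braid rule, applied to a word in $s$-letters. We will need the following theorem of Tits, see \cite{Ti} or \cite[Theorem~3.3.1]{BjB}:

\begin{lemma}\label{lm:tits}
\begin{enumerate}[(i)]
\item A word in $s$-letters which is not reduced can be transformed by Coxeter moves into a word with a factor $s_is_i$.
\item Any two reduced words for the same permutation are connected by Coxeter moves.
\end{enumerate}
\end{lemma}

\section{A lower bound for the length}\label{sec:bound}

For $\pi\in\B_n$ set
\[
L(\pi)=\frac12\sum_{a\in\pi}\max\{\cro(a),\wid(a)\}.
\]
If $u$ has value $\pi$ and $a\in\pi$, let $N_u(a)$ be the number of arcs in the strand of~$a$.

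\begin{proposition}\label{pr:lower}
Let $u$ be a word with value $\pi$. Then
\begin{enumerate}[(i)]
\item $N_u(a)\ge\max\{\cro(a),\wid(a)\}$ for all $a\in\pi$;
\item $|u|\ge L(\pi)$;
\item $u$ contains at least $\cro(\pi)$ $s$-letters.
\end{enumerate}
\end{proposition}

\begin{proof}
An arc changes the column by one and a vertical edge does not change it. Hence $N_u(a)\ge\wid(a)$. If two blocks cross, then their strands cross at some $s$-letter, and different pairs of blocks give different letters. This proves (iii) and shows that $N_u(a)\ge\cro(a)$, so (i) holds. The picture has $2|u|$ arcs, and hence (ii) follows from (i).
\end{proof}

\section{Main result}\label{sec:main}

Let $u$ be a word whose shadow is a reduced word for $w\in\Sym_n$. Wire $j$ is called \emph{inner} if there exist $i$ and $k$ such that
\begin{equation}\label{eq:321}
i<j<k\qquad\text{and}\qquad w(i)>w(j)>w(k).
\end{equation}
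Equivalently, it moves to the left at one crossing and to the right at another.

We call a word \emph{tight} if its shadow is reduced and none of its $e$-letters lies on an inner wire. We call it \emph{stable} if no delete rule applies to it or to any word obtained from it by braid and swap rules.

\begin{theorem}\label{th:main}
For a word $u$ with value $\pi\in\B_n$ the following are equivalent:
\begin{enumerate}[(a)]
\item $u$ is shortest;
\item $u$ is stable;
\item $u$ is tight;
\item $|u|=L(\pi)$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:length}
\ell(\pi)=\frac12\sum_{a\in\pi}\max\{\cro(a),\wid(a)\}.
\end{equation}
\end{theorem}

The implications which require work are (b)$\Rightarrow$(c) and (c)$\Rightarrow$(d). For the first one we need two lemmas. Note that braid and swap rules take stable words to stable words.

\begin{lemma}\label{lm:lift}
Let $u$ be stable.
\begin{enumerate}[(i)]
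\item If $u$ has a factor with indices $i,j,i$, where $|i-j|=1$, then the first and the last letters of this factor are $s$-letters.
\item Every Coxeter move on $\bar u$ is induced by a braid or swap rule on $u$.
\item The word $\bar u$ is reduced, and the rules in (ii) do not change the set of pairs of wires on which the $e$-letters lie.
\end{enumerate}
\end{lemma}

\begin{proof}
There are six words with indices $i,j,i$ which begin or end with an $e$-letter. They are exactly the left-hand sides in \eqref{eq:del3}, which proves (i). The remaining two words occur in \eqref{eq:braid}, and commutations lift to swap rules. This proves (ii).

If $\bar u$ is not reduced, then Lemma~\ref{lm:tits}(i) and (ii) transform $u$ into a word with two neighbouring letters of equal index. One of the rules \eqref{eq:del2} applies to that word, a contradiction.

Finally, a swap rule does not change the wires on which any letter lies. Consider a braid rule, and let $x,y,z$ be the three wires involved, from left to right above the factor. On one side of the rule the letters lie on
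\begin{equation}\label{eq:triple}
\{x,y\},\quad\{x,z\},\quad\{y,z\},
\end{equation}
in this order, and on the other side they lie on the same pairs in the opposite order. Only the middle letter can be an $e$-letter, and it lies on $\{x,z\}$ on both sides.
\end{proof}

The next lemma says that each triple \eqref{eq:321} can be brought together. This is known in the theory of reduced words, see \cite{GL}, but we include the short proof.

\begin{lemma}\label{lm:flip}
Let $v$ be a reduced word for $w$, and let $i,j,k$ satisfy \eqref{eq:321}. Then Coxeter moves transform $v$ into a word with three consecutive letters on the wires $i,j,k$, of which the middle one lies on $\{i,k\}$.
\end{lemma}

\begin{proof}
Define a reduced word $v_1$ for $w$ as follows. For $c=2,\dots,n$ in turn, move wire $c$ to the left across all wires $b<c$ with $w(b)>w(c)$. This is possible since, before step $c$, the wires $1,\dots,c-1$ occupy the first $c-1$ columns in increasing order of their $w$-values. In $v_1$ the crossing $\{i,j\}$ is made at step $j$ and the crossing $\{j,k\}$ at the later step $k$.

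Symmetrically, for $c=n-1,\dots,1$ in turn, move wire $c$ to the right across all wires $d>c$ with $w(d)<w(c)$. This gives a reduced word $v_2$ for $w$ in which $\{j,k\}$ precedes $\{i,j\}$.

By Lemma~\ref{lm:tits}(ii), there is a sequence of Coxeter moves from $v$ to $v_1$ and then to $v_2$. Some move in it changes the order of the crossings $\{i,j\}$ and $\{j,k\}$, and so involves both. A commutation involves two disjoint pairs of wires. Hence this move is a braid move on the wires $i,j,k$. These wires have not crossed each other earlier in the word, so they enter the factor in the order $i,j,k$. The claim now follows from \eqref{eq:triple}.
\end{proof}

\begin{proposition}\label{pr:stable}
Every stable word is tight.
\end{proposition}

\begin{proof}
Let $u$ be stable. Its shadow is reduced by Lemma~\ref{lm:lift}(iii). Assume that an $e$-letter lies on an inner wire $j$. The second wire of this letter can be taken as one of $i,k$ in \eqref{eq:321}. So there is a triple \eqref{eq:321} with an $e$-letter on $\{i,j\}$ or on $\{j,k\}$.

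Lift the moves of Lemma~\ref{lm:flip} to $u$, using Lemma~\ref{lm:lift}(ii). By Lemma~\ref{lm:lift}(iii), the resulting stable word still has an $e$-letter on the same pair. This letter is the first or the last one of a factor as in Lemma~\ref{lm:lift}(i), a contradiction.
\end{proof}

We now describe the strands of a tight word $u$. A wire which is not inner is of one of three kinds. It is \emph{idle} if it has no crossings. Otherwise it moves in the same direction at all its crossings, and we call it a \emph{right} or a \emph{left} wire accordingly. A letter is \emph{free} if it lies on no inner wire. Each free letter lies on one right and one left wire, and all $e$-letters are free. In particular, inner and idle wires are also strands of $u$.

Direct all right wires downwards and all left wires upwards. Then each of their arcs goes from some column $i$ to column $i+1$. At a free letter $g_t$ of index $i$ the two wires are directed as follows:
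\begin{equation}\label{eq:ports}
\text{right wire: }(t-1,i)\to(t,i+1),\qquad
\text{left wire: }(t,i)\to(t-1,i+1).
\end{equation}
We call the two vertices in column $i$ the \emph{entrances} of $g_t$, and the two vertices in column $i+1$ its \emph{exits}. The arcs of $e_i$ also join entrances to exits.

Therefore all components of the picture of $u$, other than inner and idle wires, can be directed so that every arc increases the column by one. Such a component cannot be a closed loop. We call these components \emph{monotone strands}.

\begin{proposition}\label{pr:tight}
Let $u$ be tight, and let $a$ be a block of its value. The picture of $u$ has no closed loops, and:
\begin{enumerate}[(i)]
\item if the strand of $a$ is an idle wire, then $N_u(a)=\wid(a)=\cro(a)=0$;
\item if it is monotone, then $N_u(a)=\wid(a)\ge\cro(a)$ and $\wid(a)>0$;
\item if it is an inner wire, then it meets each other strand at most once, and $N_u(a)=\cro(a)>\wid(a)$.
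\end{enumerate}
\end{proposition}

\begin{proof}
Closed loops were excluded above. A monotone strand contains at least one arc, and all its arcs go to the right. So (i) and (ii) follow from Proposition~\ref{pr:lower}(i).

Let the strand $h$ of $a$ be an inner wire. It meets other strands only at $s$-letters. It crosses another inner wire at most once, since $\bar u$ is reduced.

Now let $b$ be a monotone strand. The wire $h$ contains exactly one vertex of each level. So every other vertex lies either to the left or to the right of $h$, and $b$ changes its side only when it crosses $h$. Suppose that this happens at a letter $s_i$. The arc of $b$ starts in column $i$, on a level where $h$ is in column $i+1$. It ends in column $i+1$, on a level where $h$ is in column $i$. Thus $b$ always passes from the left of $h$ to the right of $h$, and so it crosses $h$ at most once.

Hence the arcs of $h$ correspond bijectively to the strands which cross $h$ exactly once, and no strand crosses $h$ more often. This gives $N_u(a)=\cro(a)$. Since $h$ moves in both directions, we have $N_u(a)>\wid(a)$.
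\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Braid and swap rules preserve the length and delete rules decrease it, so (a) implies (b). By Proposition~\ref{pr:stable}, (b) implies (c). If $u$ is tight, then Proposition~\ref{pr:tight} gives
\[
2|u|=\sum_{a\in\pi}N_u(a)=2L(\pi),
\]
so (c) implies (d). By Proposition~\ref{pr:lower}(ii), (d) implies (a). Applying (a)$\Rightarrow$(d) to any shortest word for $\pi$ gives \eqref{eq:length}.
\end{proof}

\begin{corollary}\label{cor:A1}
Conjecture {\rm(A1)} is true.
\end{corollary}

\begin{proof}
A word which is not shortest is not stable. So it can be shortened by braid and swap rules followed by one delete rule. The claim follows by induction on the length.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The permutation attached to an element}\label{sub:perm}

Let $\pi\in\B_n$. Call a block $a\in\pi$ \emph{light} if $\wid(a)\ge\cro(a)$ and $\wid(a)>0$. The point of a light block in the smaller column is its \emph{source}, and the other point is its \emph{sink}. Define $\tau(\pi)$ by the following rule, in which points are counted from the left:
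\begin{itemize}
\item keep all blocks of $\pi$ which are not light;
\item join the $r$-th source in $\bn$ to the $r$-th sink in $\bn'$, for each $r$;
\item join the $r$-th source in $\bn'$ to the $r$-th sink in $\bn$, for each $r$.
\end{itemize}

\begin{proposition}\label{pr:tau}
The rule above defines a permutation $\tau(\pi)$. The shadows of the shortest words for $\pi$ are exactly the reduced words for $\tau(\pi)$.
\end{proposition}

\begin{proof}
Let $u$ be a shortest word for $\pi$. It is tight. By Proposition~\ref{pr:tight}, the light blocks correspond to the monotone strands, and the other blocks to the inner and idle wires. A monotone strand is directed from its source to its sink. Hence the right wires join the sources in $\bn$ to the sinks in $\bn'$, and the left wires join the sources in $\bn'$ to the sinks in $\bn$.

At each crossing one wire moves to the right and the other to the left. So two right wires never cross, and neither do two left wires. This shows that $\bar u$ is a reduced word for $\tau(\pi)$. Since $u$ is stable, all other reduced words for $\tau(\pi)$ are reached by Lemmas~\ref{lm:tits}(ii) and~\ref{lm:lift}(ii).
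\end{proof}

The permutation $\tau(\pi)$ also controls words which are not shortest. Here a \emph{subword} means a subsequence of letters.

\begin{corollary}\label{cor:network}
Let $v=s_{i_1}\dots s_{i_m}$. One can write $\pi=g_1\dots g_m$ with $g_t\in\{1,s_{i_t},e_{i_t}\}$ if and only if some subword of $v$ has value $\tau(\pi)$.
\end{corollary}

\begin{proof}
A subword with value $\tau(\pi)$ contains a reduced one with the same value. So the ``if'' part follows from Proposition~\ref{pr:tau}.

For a word $x$ in $s$-letters, let $P(x)$ be the set of values of its subwords. Coxeter moves do not change $P(x)$. Each delete rule replaces the shadow by one of its subwords, and so cannot enlarge this set. Let $u$ be the word formed by those $g_t$ which differ from $1$. By Corollary~\ref{cor:A1} and Proposition~\ref{pr:tau}, we get $\tau(\pi)\in P(\bar u)\subset P(v)$.
\end{proof}

For example, define the \emph{depth} of $\pi$ as the least number of layers in a word for $\pi$, where the indices of the letters in one layer pairwise differ by at least $2$. By Corollary~\ref{cor:network}, the elements $\pi$ and $\tau(\pi)$ have the same depth.

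\subsection{Crossings and a quadratic algorithm}\label{sub:alg}

A shortest word may contain unnecessary crossings. For instance, $e_2s_1s_3e_2$ and $e_2e_1e_3e_2$ are both tight and have the same value. We remove such crossings by an analogue of the moves on pipe dreams from \cite{BB}. The normal form below corresponds to the greedy choice in a sorting network, compare \cite{PP}.

Let $u$ be tight, and assume that two strands meet at two different letters. By Proposition~\ref{pr:tight}(iii), both strands are monotone. So both letters are free, and they have different indices. An \emph{exchange} changes the type of both letters, from $s$ to $e$ or from $e$ to $s$. The new word is tight and has the same shadow. It also has the same value, since the two strands only trade their segments between these letters.

Let $g$ be a free letter of $u$. Follow the strands from its upper and lower exits to their sinks, and denote these sinks by $g^+$ and $g^-$ respectively. We call $g$ \emph{good} if $g^+\prec g^-$. A tight word is \emph{combed} if all its free letters are good.

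\begin{lemma}\label{lm:good}
A free letter $g$ is good if and only if the two strands which meet at $g$ cross an even number of times after leaving it.
\end{lemma}

\begin{proof}
Let $i$ be the index of $g$. Cut the picture by a vertical line just to the left of column $i+1$. Each of the two strands passes this line exactly once, next to the corresponding exit of $g$. Clockwise along the boundary of the right-hand rectangle we see the lower strand, the upper strand, and then the points $i+1,\dots,n,n',\dots,(i+1)'$. So the ends of the two curves in this rectangle alternate if and only if $g^-\prec g^+$.
\end{proof}

\begin{proposition}\label{pr:combed}
Let $v$ be a reduced word for $\tau(\pi)$.
\begin{enumerate}[(i)]
\item Every shortest word for $\pi$ with shadow $v$ can be made combed by exchanges.
\item There is exactly one combed word with value $\pi$ and shadow $v$.
\item This word contains exactly $\cro(\pi)$ $s$-letters.
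\end{enumerate}
\end{proposition}

\begin{proof}
List the free letters in non-decreasing order of their indices. Let $g$ be the first one which is not good. By Lemma~\ref{lm:good}, its two strands cross at a letter $h$ of larger index. Make the exchange at $g$ and $h$. This interchanges $g^+$ and $g^-$, so $g$ becomes good.

Now let $f$ precede $g$ in the list. The directed path from an exit of $f$ passes either through both $g$ and $h$ or through neither of them. In both cases its sink is unchanged, so $f$ stays good. Repeating this step proves (i).

The existence in (ii) follows from (i) and Proposition~\ref{pr:tau}. For uniqueness, label each monotone strand by its sink. The labels at the sources are given by $\pi$. The two labels which arrive at a free letter are then determined by the types of the free letters of smaller index. Exactly one of the two types of this letter sends the $\prec$-smaller label to the upper exit. Hence all types are determined one after another.

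Finally, assume that two strands of the combed word cross at least twice. They are monotone by Proposition~\ref{pr:tight}(iii). Their last but one crossing is not good by Lemma~\ref{lm:good}, a contradiction. So any two strands cross at most once. There are no closed loops and no strand crosses itself, so the $s$-letters correspond bijectively to the crossing pairs of blocks. This proves (iii).
\end{proof}

We measure time in operations on integers with $O(\log n)$ bits.

\begin{theorem}\label{th:alg}
Conjecture {\rm(A2)} is true. Moreover, given $\pi\in\B_n$, a shortest word for $\pi$ with exactly $\cro(\pi)$ $s$-letters can be found in time $O(n^2)$.
\end{theorem}

\begin{proof}
The first claim follows from Propositions~\ref{pr:lower}(iii) and~\ref{pr:combed}. The combed word is found as follows.
\begin{enumerate}[1.]
\item Compute $\cro(a)$ for all blocks $a$, and then $\tau(\pi)$. This also identifies the right and the left wires.
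\item Construct the reduced word $v_1$ for $\tau(\pi)$ from the proof of Lemma~\ref{lm:flip}. Record the two wires of each letter, and distribute the free letters into lists according to their indices.
\item Label each right or left wire by the sink which $\pi$ joins to the source of this wire.
\item Run through the free letters in non-decreasing order of indices. Let $x$ and $y$ be the current labels of the right and the left wire of the letter. If $y\prec x$, keep the $s$-letter. Otherwise replace it by the $e$-letter and interchange the labels of the two wires.
\end{enumerate}
Each right or left wire, in its direction, meets its letters in increasing order of indices. So, by \eqref{eq:ports}, Step~4 is the procedure from the proof of Proposition~\ref{pr:combed}(ii). There are at most $\binom n2$ letters, and hence each step takes time $O(n^2)$.
\end{proof}

The bound is optimal, since the order-reversing permutation has length $\binom n2$.

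\subsection{Relations between shortest words}

The second part of Lemma~\ref{lm:tits} has the following analogue in $\B_n$.

\begin{proposition}\label{pr:connect}
Any two shortest words for the same element are connected by braid rules, swap rules and exchanges.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:tau} and Lemmas~\ref{lm:tits}(ii) and~\ref{lm:lift}(ii), we may assume that the two words have the same shadow. By Proposition~\ref{pr:combed}, exchanges then transform both into the same combed word.
\end{proof}

In contrast with $\Sym_n$, exchanges cannot be replaced by relations of bounded length.

\begin{proposition}
Let $k\ge2$. The words
\begin{align*}
u&=e_2\,(s_3\dots s_k)\,s_{k+1}\,e_1\,(s_2\dots s_{k-1})\,e_k,\\
u'&=e_2\,(s_3\dots s_k)\,e_{k+1}\,s_1\,(s_2\dots s_{k-1})\,e_k
\end{align*}
are shortest words for the same element of $\B_{k+2}$. They cannot be connected by relations of $\B_{k+2}$ whose two sides have equal length less than $2k$.
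\end{proposition}

\begin{proof}
The common shadow $s_2\dots s_{k+1}s_1\dots s_k$ is reduced and has no inner wires. So both words are tight, of length $2k$.

In $u$, the strands with sources $1$ and $1'$ meet at the letters of indices $1$ and $k+1$. Their segments between these two letters pass through all remaining letters. The blocks $\{2,3\}$ and $\{k',(k+1)'\}$ have one arc each. The other blocks are $\{j+2,j'\}$, $2\le j\le k-1$, and each of their strands meets each of the first two strands once. So $u'$ is obtained from $u$ by an exchange, and no other two strands of $u$ meet twice.

Let $f$ be a proper factor of a word obtained from $u$ by swap rules, and let $f'$ have the same value and length as $f$. Both are shortest, so Proposition~\ref{pr:connect} applies to them. No braid rule is available, as there are no inner wires. No exchange is available inside $f$, as it would require all $2k$ letters. Hence $f'$ is obtained from $f$ by swap rules. But swap rules do not connect $u$ to $u'$, since only $u'$ contains $e_{k+1}$.
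\end{proof}

\subsection{The mean length of an element}

The paper \cite{FST} computes the mean length of the words produced by its algorithms. Formula \eqref{eq:length} gives the least value which such a mean can have in $\B_n$.

\begin{theorem}\label{th:mean}
The mean value of $\ell$ on $\B_n$ equals $\dfrac{(n-1)(3n+4)}{15}$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $\pi$ be uniformly distributed. A given pair $a$ of points is a block of $\pi$ with probability $1/(2n-1)$. So, by \eqref{eq:length},
\[
\E\,\ell(\pi)=\frac{S}{2(2n-1)},\qquad
S=\sum_a\E\bigl(\max\{\cro(a),\wid(a)\}\bigm| a\in\pi\bigr).
\]
If both points of $a$ are on the same side of the rectangle, then $\cro(a)<\wid(a)$. Such pairs contribute $2\sum_{p<q}(q-p)=(n^3-n)/3$ to $S$.

Now let $a=\{p,q'\}$, and set $M=2n-2$ and $m=p+q-2$. Given $a\in\pi$, the other blocks form a uniform matching of $M$ points, of which $m$ lie to the left of $a$. So $\cro(a)$ is distributed as the number $c_m$ of blocks which join these $m$ points to the remaining $M-m$ points. Counting such blocks, and ordered pairs of them, we get
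\[
\E\,c_m=\frac{m(M-m)}{M-1},\qquad
\E\,c_m(c_m-1)=\frac{4\binom m2\binom{M-m}2}{(M-1)(M-3)}.
\]
We have $\sum_m m(M-m)=\binom{M+1}3$ and $\sum_m\binom m2\binom{M-m}2=\binom{M+1}5$. Hence
\begin{equation}\label{eq:c2}
\sum_{m=0}^M\E\,c_m^2=\frac{M(M+1)(M+3)}{30}=\frac{(n-1)(2n-1)(2n+1)}{15}.
\end{equation}

Put $\mu_m=\min\{m,M-m\}$. For fixed $m$, the difference $d=p-q$ runs through $-\mu_m,-\mu_m+2,\dots,\mu_m$. Moreover, $0\le c_m\le\mu_m$ and $c_m\equiv\mu_m\pmod 2$. Therefore
\[
\sum_d\max\{c_m,|d|\}
=c_m(c_m+1)+\frac{(\mu_m-c_m)(\mu_m+c_m+2)}2
=\frac{c_m^2+\mu_m(\mu_m+2)}2.
\]
The number $\mu_m$ takes each of the values $0,\dots,n-2$ twice and the value $n-1$ once. So $\sum_m\mu_m(\mu_m+2)=(n-1)(2n^2+2n-3)/3$. Together with \eqref{eq:c2} this gives
\begin{align*}
S&=\frac{n^3-n}3+\frac{(n-1)(2n-1)(2n+1)}{30}+\frac{(n-1)(2n^2+2n-3)}6\\
&=\frac{2(n-1)(2n-1)(3n+4)}{15},
\end{align*}
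and the theorem follows.
\end{proof}

\end{document}
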